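# Beyond the Askey scheme: all rational generalized coproducts of $\mathfrak{sl}_2$ and of the oscillator algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampé, Poulain d'Andecy and Vinet realized each finite family of the ($q$-)Askey scheme as the Clebsch–Gordan coefficients of a generalized coproduct with rational coefficients. We extend their Hahn, dual Hahn, Racah, $q$-Hahn and $q$-Racah coproducts to infinite hierarchies indexed by finite sets of integers. We then prove a converse. For the oscillator algebra, and for $\mathfrak{sl}_2$ with $\lambda_1+\lambda_2\notin\mathbb Z$, these hierarchies and the Krawtchouk family exhaust the nondegenerate rational generalized coproducts.

## 1. Introduction

### Setting

We write $\mathbb N=\{0,1,\dots\}$, and $a\equiv b$ for $a-b\in\mathbb Z$. As in [1], the module $V_\lambda$ has a basis $|\lambda,n\rangle$, $n\in\mathbb N$, with
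$$H|\lambda,n\rangle=(\lambda+2n)|\lambda,n\rangle,\quad E|\lambda,n\rangle=|\lambda,n+1\rangle,\quad F|\lambda,n\rangle=\phi(\lambda,n)|\lambda,n-1\rangle .$$
Fix $\lambda_1,\lambda_2$. Each algebra comes with a grid $\theta_k$.

| algebra | $\phi(\lambda,n)$ | $\theta_k$ |
|---|---|---|
| oscillator | $-n$ | $k$ |
| $\mathfrak{sl}_2$ | $-n(n+\lambda-1)$ | $k(k+\gamma)$, with $\gamma=\lambda_1+\lambda_2-1$ |
| $q$-oscillator | $1-q^n$ | $q^{-k}+\gamma q^k$, with $\gamma=0$ |
| $U_q(\mathfrak{sl}_2)$ | $(1-q^n)(1-q^{n+\lambda-1})$ | $q^{-k}+\gamma q^k$, with $\gamma=q^{\lambda_1+\lambda_2-1}$ |

We assume that $V_{\lambda_1},V_{\lambda_2}$ are irreducible and that the $\theta_k$ are distinct. Put $e_{n,m}=|\lambda_1,n\rangle\otimes|\lambda_2,m\rangle$ and $N=n+m$. Let $W_N$ be the span of the $e_{n,m}$ with given $N$.

A *generalized coproduct* is an action of the algebra on $V_{\lambda_1}\otimes V_{\lambda_2}$ of the form used in [1]:
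$$\Delta(H)=H\otimes1+1\otimes H,\quad \Delta(E)=x(E\otimes1)+y(1\otimes E),\quad \Delta(F)=x'(F\otimes 1)+y'(1\otimes F),$$
where $x,y,x',y'$ are diagonal operators. Put $\mathsf E=\Delta(E)$ and $\mathsf F=-\Delta(F)$; in the $q$-cases put $\mathsf F=q^{-N}\Delta(F)$ on $W_N$. The definition becomes
$$\begin{aligned}\mathsf Ee_{n,m}&=x_1(n,m)e_{n+1,m}+x_2(n,m)e_{n,m+1},\\ \mathsf Fe_{n,m}&=y_1(n-1,m)e_{n-1,m}+y_2(n,m-1)e_{n,m-1},\\ \mathsf{FE}-\mathsf{EF}&=\theta_{N+1}-\theta_N\quad\text{on }W_N,\end{aligned}\tag{1}$$
where terms with a negative index are omitted. We always assume *nondegeneracy*: $x_1,x_2,y_1,y_2$ vanish nowhere on $\mathbb N^2$.

Two coproducts are *equivalent* if they differ by a rescaling of the $e_{n,m}$. Let $\mathcal R$ be the ring of rational functions of $(n,m)$, or of $(q^n,q^m)$ in the $q$-cases, that are regular at every point of $\mathbb N^2$. A coproduct is *rational* if it is equivalent to one with $x_i,y_i\in\mathcal R$. Its coefficients are then rational in the two Cartan generators, as in [1].

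### Previous results

The main theorem of [1] constructs one family of rational coproducts for each finite family of the ($q$-)Askey scheme. It uses the classification of contiguity relations inside that scheme [2]. To my knowledge this is the best existing result. It does not decide whether other rational coproducts exist.

### New results

For a sequence $w=(w_k)_{k\ge0}$ define linear functionals on $\mathbb C[z]$ by
$$L_N(f)=\sum_{k=0}^N\frac{w_k\,f(\theta_k)}{\prod_{j\le N,\ j\ne k}(\theta_j-\theta_k)}.\tag{2}$$
Call $w$ *regular* if $\det(L_N(z^{i+j}))_{i,j=0}^n\neq0$ for all $n\le N$. In that case, let $p_{n,m}$ be the orthogonal polynomial for $L_{n+m}$ with leading term $(-z)^n$, and put $h(n,m)=L_{n+m}(p_{n,m}^2)$.

**Proposition 1.** *Equivalence classes of generalized coproducts correspond bijectively to regular sequences $w$ up to a scalar. Each coproduct decomposes as $\bigoplus_kV_{\lambda_1+\lambda_2+2k}$. Up to normalization, its Clebsch–Gordan coefficients are the values $p_{n,m}(\theta_k)$.*

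We call $w$ the *weight* of the coproduct. Thus almost any orthogonal polynomials on the grid are Clebsch–Gordan coefficients. The real question is which weights give rational coproducts.

| family | $w^{\rm cl}_k$ | $\alpha_f(k)$ | $\beta_g(k)$ |
|---|---|---|---|
| Krawtchouk (oscillator) | $\zeta^k$ | none | none |
| Hahn (oscillator) | $\frac{(A)_k}{(B')_k}$ | $k+A+f$ | $k+B'-1-g$ |
| dual Hahn ($\mathfrak{sl}_2$) | $(-1)^k\frac{(A)_k}{(A')_k}$ | $(k+A+f)(k+A'-1-f)$ | none |
| Racah ($\mathfrak{sl}_2$) | $\frac{(A)_k(B)_k}{(A')_k(B')_k}$ | $(k+A+f)(k+A'-1-f)$ | $(k+B+g)(k+B'-1-g)$ |
| $q$-Racah; $q$-Hahn if $\gamma=0$ | $\frac{(A,B;q)_k}{(A',B';q)_k}\left(\frac{B'}A\right)^k$ | $q^{-k}(1-Aq^{k+f})(1-A'q^{k-1-f})$ | $q^{-k}(1-Bq^{k+g})(1-B'q^{k-1-g})$ |

In the first four rows $A+A'=B+B'=\gamma+1$ and $C=A-B'+1$. The parameters are *admissible* if those that occur satisfy $\zeta\ne0,1$, $\ A,B,A',B'\notin-\mathbb N$ and $C\notin\mathbb Z$.

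In the last row $AA'=BB'=\gamma q$, $\ AB'\neq0$ and $C=qA/B'$. Admissibility there means $A,B,A',B'\notin q^{-\mathbb N}$ and $C\notin q^{\mathbb Z}$.

Each $\alpha_f$ and $\beta_g$ has the form $\theta_k-\text{const}$. A *Krall weight* is a nowhere vanishing sequence proportional to
$$w^{\rm cl}_k\prod_{f\in\mathcal F}\alpha_f(k)\prod_{g\in\mathcal G}\beta_g(k),$$
with admissible parameters and finite sets $\mathcal F,\mathcal G\subset\mathbb N$.

**Theorem A (existence).** *For each of the four algebras, every regular Krall weight gives a rational generalized coproduct. For fixed $\mathcal F,\mathcal G$, the weight is regular for all values of the parameters (including $\gamma$ and $q$) outside countably many hypersurfaces.*

**Theorem B (classification).** *For the oscillator algebra, and for $\mathfrak{sl}_2$ with $\lambda_1+\lambda_2\notin\mathbb Z$, a generalized coproduct is rational if and only if its weight is a Krall weight.*

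For the families in the table, the coproducts of [1] are the case $\mathcal F=\mathcal G=\emptyset$. Suppose that $\mathcal F,\mathcal G$ consist of positive integers and are not both empty. For generic parameters the rational function $w_{k+1}/w_k$ then has larger degree than for $w^{\rm cl}$, so the coproduct is a new one.

Christoffel transforms of this kind are known from the theory of Krall polynomials [3, 4, 5], and I claim no novelty for the polynomials themselves. What is new is that they define rational coproducts and, above all, that no other polynomials do. Theorem B assumes no difference equation in $k$, no bound on degrees, and no genericity of the parameters of the coproduct. I do not prove a $q$-analogue of Theorem B.

## 2. Coproducts and weights

The link between Christoffel transforms and the discrete Toda equations (4)–(5) below is classical; see [6, 7].

*Proof of Proposition 1.* One off-diagonal entry of the relation in (1) reads
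$$x_1(n,m+1)y_2(n+1,m)=x_1(n,m)y_2(n,m).$$
This is exactly the condition for a rescaling to achieve $x_1=y_2=1$. So each equivalence class has a unique normal form
$$\mathsf Ee_{n,m}=e_{n+1,m}+v(n,m)e_{n,m+1},\qquad \mathsf Fe_{n,m}=u(n-1,m)e_{n-1,m}+e_{n,m-1},\tag{3}$$
where $u=x_1y_1$ and $v=x_2y_2$. The coproduct is rational if and only if $u,v\in\mathcal R$. The remaining entries of (1) are
$$u(n,m)v(n,m)=u(n,m+1)v(n+1,m),\tag{4}$$
$$u(n,m)-u(n-1,m)+v(n,m)-v(n,m-1)=\theta_{N+1}-\theta_N,\tag{5}$$
with the convention $u(-1,m)=v(n,-1)=0$.

By (4) there is a function $h$, unique up to a scalar, with
$$u=h(n+1,m)/h(n,m),\qquad v=h(n,m)/h(n,m+1).\tag{6}$$
The operators $\mathsf E,\mathsf F$ are adjoint for the diagonal bilinear form $\langle e_{n,m},e_{n,m}\rangle=h(n,m)$. On $W_N$ put $Z=\theta_N-\mathsf{EF}=\theta_{N+1}-\mathsf{FE}$. This operator is symmetric and commutes with $\mathsf E,\mathsf F$. It is tridiagonal, with $Ze_{n,m}=-e_{n+1,m-1}+\cdots$. Hence $e_{n,m}=p_{n,m}(Z)e_{0,N}$ for polynomials $p_{n,m}$ with leading term $(-z)^n$.

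These polynomials are orthogonal for $L_N(f):=\langle f(Z)e_{0,N},e_{0,N}\rangle$, with nonzero norms $h(n,m)$. Since $\mathsf Fe_{0,N}=e_{0,N-1}$,
$$L_{N}\big((\theta_{N}-z)f\big)=L_{N-1}(f),\qquad L_{-1}=0.\tag{7}$$
By induction, (7) forces the form (2) for a unique sequence $w$, which is regular.

Conversely, let $w$ be regular. Let $W_N$ be the space of functions on $\{\theta_0,\dots,\theta_N\}$ with the form $L_N(fg)$. Let $\mathsf F$ be restriction, and let $\mathsf E$ be multiplication by $\theta_{N+1}-z$. These operators satisfy the commutation relation in (1), and they are adjoint by (7). Comparing degrees and using adjointness shows that they have the form (3), (6) in the basis $p_{n,m}$. The two constructions are mutually inverse.

Finally, put
$$\psi_{k,N}=\sum_{n+m=N}p_{n,m}(\theta_k)\,e_{n,m}/h(n,m),\qquad k\le N.$$
This vector is characterized by $\langle\psi_{k,N},f(Z)e_{0,N}\rangle=f(\theta_k)$. So these vectors form a basis, with $\mathsf E\psi_{k,N}=\psi_{k,N+1}$ and $\mathsf F\psi_{k,N}=(\theta_N-\theta_k)\psi_{k,N-1}$. This is the claimed decomposition. ∎

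We record two consequences.

**Newton's formula.** Put $t_m=L_m(1)=h(0,m)$. Up to the sign $(-1)^m$, this is a divided difference of $w$. Hence
$$w_k=\sum_{m=0}^kt_m\prod_{j<m}(\theta_j-\theta_k).\tag{8}$$

**Transposition.** Exchanging $n$ and $m$ in (1) replaces $(u,v)$ by $(v(m,n),u(m,n))$. It replaces $w$ by $1/w$ (compare [8]). Indeed, $p_{N,0}$ is orthogonal to all lower degrees, so $p_{N,0}(\theta_k)$ is proportional to $1/w_k$ by (2). The transposed functional is proportional to $f\mapsto L_N(fp_{N,0}^2)$.

## 3. Proof of Theorem A

Call a regular weight *rational* if its coproduct is. The ring $\mathcal R$ is stable under $n\mapsto n+1$ and $m\mapsto m+1$, and its elements with no zero on $\mathbb N^2$ are units.

**Lemma 2.** *Let $w^0,\dots,w^J$ be regular, with $w^{i+1}_k=(z_i-\theta_k)w^i_k$. Assume that $w^0$ is rational and that $h^{i+1}/h^i\in\mathcal R$ for all $i$. Let $Q$ divide $\Phi=\prod_{i<J}(z_i-z)$, and suppose that $\tilde w_k=Q(\theta_k)w^0_k$ is regular. Then $\tilde h/h^0\in\mathcal R$, so $\tilde w$ is rational.*

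*Proof.* All the $w^i$ are rational by (6). Let $M^i$ be the $\mathcal R[z]$-module generated by the two families $p^i_{n,m}$ and $p^i_{n+1,m}$. The relations (3) give
$$(\theta_{N+1}-z)p_{n,m}=p_{n+1,m}+v\,p_{n,m+1},\qquad p_{n+1,m+1}=p_{n+1,m}+u(n,m+1)p_{n,m+1}.$$
So $M^i$ is stable under both forward shifts of $(n,m)$.

Write $p,h$ for level $i$ and $p',h'$ for level $i+1$. By (7), $p_{n+j,m}$ is $L_N$-orthogonal to degrees below $n$, and $L_N((-z)^np_{n+j,m})=h(n+j,m)$. Comparing leading terms and pairing with $1,z,\dots,z^n$ gives
$$(z_i-z)p'_{n,m}=p_{n+1,m}-\rho\,p_{n,m},\qquad \rho=u-h'/h\in\mathcal R,$$
$$p_{n+1,m}=p'_{n+1,m}+\frac{h(n+1,m)}{h'(n,m+1)}\,p'_{n,m+1}.$$
Here the first identity uses $L_N$ and the second uses $L'_{N+1}$.

If $\rho$ vanished at $(n,m)$, then $p'_{n,m}$ would be $L'_{N+1}$-orthogonal to all degrees $\le n$, contradicting regularity. So $\rho$ is a unit. It follows that $p^i_{n,m}(z_i)\neq0$, that $M^i\subset M^{i+1}$, and that
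$$M^i\subset\mathcal R\,p^i_{n,m}+(z_i-z)M^{i+1}.$$
By iteration, every element of $M^0$ is congruent modulo $\Phi$ to an $\mathcal R$-linear combination of
$$g_i=p^i_{n,m}\prod_{j<i}(z_j-z),\qquad 0\le i<J.$$
At each $(n,m)$ the $g_i$ form a basis of $\mathbb C[z]/(\Phi)$, because $p^i_{n,m}(z_i)\ne0$.

Normalize $Q$ to have leading term $(-z)^K$. The polynomials
$$P=p^0_{n+K,m}+\sum_{j<K}r_j\,p^0_{n+j,m}$$
are exactly those with leading term $(-z)^{n+K}$ that are $L^0_N$-orthogonal to degrees below $n$. Since $\tilde w$ is regular, exactly one of them is divisible by $Q$, namely $Q\tilde p_{n,m}$.

Divisibility by $Q$ means that $(\Phi/Q)P$ vanishes modulo $\Phi$. In the basis $g_i$, this is a linear system for the $r_j$ with coefficients in $\mathcal R$. It has a unique solution at every point of $\mathbb N^2$. At any given point, Cramer's rule for a nonzero minor gives rational formulas for the $r_j$ that are regular there. Formulas from different minors agree, since $\mathbb N^2$ is Zariski dense. Hence $r_j\in\mathcal R$. Finally,
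$$\tilde h(n,m)=L^0_N((-z)^nP)=h^0(n+K,m)+\sum_{j<K}r_j\,h^0(n+j,m)\in\mathcal R\,h^0(n,m).\qquad∎$$

### The classical coproducts

Multiplying the coefficients of the coproducts in [1, §§4–5] gives the following solutions of (4)–(5). The dictionary is $A=\alpha+1$, $B'=-\beta$, and in the $q$-cases $A=\alpha q$, $B'=1/\beta$.

| family | $u(n,m)$ | $m!\,t_m$ |
|---|---|---|
| Krawtchouk | $\frac{\zeta}{\zeta-1}(n+1)$ | $(1-\zeta)^m$ |
| Hahn | $\frac{(n+1)(n+A)(n+C)}{(n-m+C-1)_2}$ | $\frac{(1-C)_m}{(B')_m}$ |
| dual Hahn | $(n+1)(n+A)$ | $\frac1{(A')_m}$ |
| Racah | $\frac{(n+1)(n+A)(n+B)(n+C)}{(n-m+C-1)_2}$ | $\frac{(1-C)_m}{(A')_m(B')_m}$ |

In the $q$-cases,
$$u=q^{-N-1}\frac{(1-q^{n+1})(1-Aq^n)(1-Bq^n)(1-Cq^n)}{(Cq^{n-m-1};q)_2},\qquad t_m=\frac{q^{m(m+1)/2}(q/C;q)_m}{(q,A',B';q)_m}.$$
In each case $v(n,m)$ is $u(m,n)$ for the classical weight $1/w^{\rm cl}$. Formula (8) confirms that the weight is $w^{\rm cl}$, by the binomial, Chu–Vandermonde and ($q$-)Pfaff–Saalschütz sums. So admissible classical weights are regular and rational.

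### Conclusion of the proof

Up to a constant, multiplying $w^{\rm cl}$ by $\alpha_0$ replaces $A$ by $A+1$, and multiplying by $\beta_0$ replaces $B'$ by $B'-1$. In the $q$-cases the new values are $qA$ and $B'/q$.

Given a Krall weight, put $J_1=1+\max\mathcal F$ and $J_2=1+\max\mathcal G$, where $\max\emptyset=-1$. Multiply $w^{\rm cl}$ successively by $\alpha_0,\dots,\alpha_{J_1-1},\beta_0,\dots,\beta_{J_2-1}$. This gives a chain of classical weights. They are admissible because $\alpha_{J_1-1}$ and $\beta_{J_2-1}$ have no zero on $\mathbb N$.

By the formulas above, $h(n,m)=t_m\prod_{i<n}u(i,m)$ is a quotient of Pochhammer symbols. Each step multiplies it by an element of $\mathcal R$. Lemma 2 now proves the first assertion of Theorem A.

Each Hankel determinant is rational in the parameters, and it is not identically zero. Indeed, for fixed $N$ take $A>0$, $A'$ large and positive, and $B'$ large and negative. Then all masses in (2) have the same sign. The $q$-cases follow by letting $q\to1$ after an affine change of the grid. This proves the second assertion. ∎

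**Remark 3.** Let $w^{\rm top}$ be the last weight in the chain. Then $1/w$ is $1/w^{\rm top}$ times the factors of the chain not used in $w$. The chain starting from the classical weight $1/w^{\rm top}$ has the same factors in reverse order. So the reciprocal of a Krall weight is a Krall weight.

**Example.** For $\mathfrak{sl}_2$, put $a=\lambda_1-1>0$, $b=\lambda_2-1>0$ and $X=bn+am+ab$. The dual Hahn weight with $A=a$ and $\mathcal F=\{1\}$ gives the coproduct (3) with
$$u=(n+1)(n+\lambda_1)\frac{(X+a)(X+2b)}{(X+b)(X+a+b)},\qquad v=(m+1)(m+\lambda_2)\frac{(X+b)(X+2a)}{(X+a)(X+a+b)}.$$

**The hypothesis on $\lambda_1+\lambda_2$ cannot be dropped.** For $\lambda_1+\lambda_2=2$ and $c\notin\mathbb Z$, the pair
$$u=2(n+1)(n-m+c),\qquad v=2(m+1)(m-n+1-c)$$
solves (4)–(5). Its weight is not a Krall weight, since by Lemma 2 the function $u$ of a Krall weight has the same top-degree part as a classical one.

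## 4. Proof of Theorem B

Let $\theta(x)=x$, or $\theta(x)=x(x+\gamma)$ with $\gamma\notin\mathbb Z$. Put $d=\deg\theta$. Assume $u,v\in\mathcal R$, so that (4) and (5) are identities of rational functions.

We will write $h$ as a product of gamma functions and determine its factors. This gives the shape of $t_m$. Applying (8) to both $w$ and $1/w$ then finishes the proof.

### Step 1. Gamma factors

We use the Ore–Sato theorem [9]. *If nonzero $u,v\in\mathbb C(n,m)$ satisfy (4), then (6) holds with $h$ replaced by an expression*
$$\hat h=R(n,m)\,\xi^n\eta^m\prod_i\Gamma(r_in+s_im+c_i)^{e_i},$$
*where $R$ is rational, $\xi,\eta\in\mathbb C^*$, $c_i\in\mathbb C$ and $r_i,s_i,e_i\in\mathbb Z$.*

We normalize using the Gauss multiplication formula and the fact that $\Gamma(y)$ and $1/\Gamma(1-y)$ have the same shift quotients up to sign. Thus $r_i,s_i$ are coprime, with $s_i>0$ or $(r_i,s_i)=(1,0)$. Call $\ell=r_in+s_im$ the *direction* of the factor, and call it *oblique* if $r_is_i\ne0$. After merging factors, all $e_i$ are nonzero and the $c_i$ in one direction are pairwise incongruent. Transposition replaces $\hat h(n,m)$ by $1/\hat h(m,n)$.

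The orders of $u$ along the lines $\ell+c_i\in\mathbb Z$ add up to $r_ie_i$, and those of $v$ add up to $-s_ie_i$. This has two consequences.

**(F1)** *Factors in direction $n$ have $e_i>0$, and one of them has $c_i\equiv0$. Factors in direction $m$ have $e_i<0$, and one of them has $c_i\equiv0$.*

Indeed, $v$ has order zero along every line $n=\text{const}$. By (5), $u(n,m)-u(n-1,m)$ has no pole along such a line, and hence neither has $u$. Comparing the rational identity (5) with the boundary equation at $n=0$ shows that $u$ vanishes along $n=-1$. The second statement follows by transposition.

**(F2)** *A factor in direction $m-n$ with $e_i>0$ has $c_i\not\equiv0$.*

Otherwise $u$ would have a pole along a line that meets $\mathbb N^2$.

### Step 2. The boundary function

Let $R_1$ be $R$ with the factors depending only on $n$ removed. For $j\in\mathbb N$ define the meromorphic function
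$$h_j(x)=\text{const}_j\cdot R_1(j,x)\,\eta^x\prod_{s_i>0}\Gamma(r_ij+s_ix+c_i)^{e_i}.$$
It satisfies $h_j(x)/h_j(x+1)=v(j,x)$, so the constant can be chosen to make $h_j(m)=h(j,m)$ on $\mathbb N$. Put $t(x)=h_0(x)$.

A factor with $s_i>0$ *meets* the class $x_0+\mathbb Z$ if $s_ix_0+c_i\equiv0$. On this class the order of $t$ is $0$ far to the right. Far to the left it is $-\sum e_i$, summed over the factors that meet the class.

**Lemma 4.**

(a) *Among the directions with $r>s>0$ that carry a factor, the one with largest $r/s$ has only positive exponents. Among those with $r<-s<0$, the one with largest $|r|/s$ has only negative exponents.*

(b) *If $t$ has poles in a class, their largest order is $\sum e_i|r_i|/(s_i+|r_i|)$, summed over the factors with $r_i<0$ that meet the class.*

(c) *The function $t$ vanishes at every negative integer.*

*Proof.* Put $(Sf)(x)=\theta(x)f(x)-f(x-1)$. By (7), $L_x(z^i)=(S^it)(x)$ for integers $x\ge i$. A Hankel determinant is the product of the norms. Using the polynomials $\prod_{l<j}(\theta_{x-l}-z)$ for its columns, we get
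$$\prod_{j=0}^nh_j(x-j)=\pm\det\big((S^it)(x-j)\big)_{i,j=0}^n$$
for large integers $x$. Both sides are rational multiples of $t(x)^{n+1}$, so the identity holds for all $x$. Therefore
$$\Sigma:=\sum_{j=0}^n\operatorname{ord}_{x-j}h_j\ \ge\ (n+1)\min_{0\le j\le2n}\operatorname{ord}_{x-j}t.\tag{9}$$
Equality holds if the minimum is attained at $j=n$ and at no $j<n$. In that case the lowest-order part of the matrix vanishes for $i+j<n$ and is nonzero for $i+j=n$.

We can also evaluate $\Sigma$ directly as $|x|\to\infty$ in a fixed class. The function $R_1$ contributes $O(1)$ uniformly in $n$, because the points $(j,x-j)$ lie on a line that meets its divisor boundedly often. A gamma factor meeting the class contributes $-e_i$ times the number of $j\in[0,n]$ with
$$s_ix+(r_i-s_i)j+c_i\le0.$$

(a) Take a factor with exponent $e_i$ in the extreme direction, and a class that it meets. Put $\tau=s/|r-s|$. Choose $\tau'$ slightly larger than $\tau$, and let $n=\lfloor\tau'|x|\rfloor$.

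If $r>s$, let $x\to-\infty$, and let $\nu$ be the far-left order of $t$. Then $\Sigma=(n+1)\nu+e_i(\tau'-\tau)|x|+O(1)$, so (9) gives $e_i>0$.

If $r<-s$, we may assume $\tau'<1/2$. Let $x\to+\infty$. The right side of (9) is $0$, and $\Sigma=-e_i(\tau'-\tau)|x|+O(1)$. So $e_i<0$.

(b) Let $x_0$ be the rightmost pole of the largest order $\mu$ in the class. Take $x=x_0+n$. Equality holds in (9), so $\Sigma=-\mu(n+1)$. The direct count gives $\Sigma=-n\sum e_i|r_i|/(s_i+|r_i|)+O(1)$. Now let $n\to\infty$.

(c) Fix $J\ge1$, and let $x\geq J$ be an integer. On $W_x$ the diagonal entries of $Z$ are $\theta_{x+1}-(u+v)(i,x-i)$. The products of opposite off-diagonal entries are $(uv)(i,x-1-i)$. For $j\le2J$, the number $L_x(z^j)/t_x=(Z^j)_{00}$ involves only matrix indices up to $J$. Hence
$$L_x\Big(\prod_{i<2J}(\theta(x-i)-z)\Big)\Big/t_x$$
is given by a single rational function of $x$, regular at all integers $x\ge J$. For $x\ge2J$ it equals $t(x-2J)/t(x)$ by (7). At $x=J$ it vanishes by (2). Thus $t(-J)=0$. ∎

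### Step 3. Leading terms

Let $\varepsilon_\ell$ be the sum of the exponents in direction $\ell$. Put $e=\varepsilon_n\ge1$, $e'=-\varepsilon_m\ge1$ and $p=\varepsilon_{m-n}$. The top homogeneous parts of $u$ and $v$ are
$$u_0=\xi\,n^e\prod\ell^{\,r\varepsilon_\ell},\qquad v_0=\eta^{-1}m^{e'}\prod\ell^{-s\varepsilon_\ell},$$
where the products run over the oblique directions $\ell=rn+sm$.

**Lemma 5.** *One of the following six cases holds. In case (K), $v_0=(1-\xi)m$. In the other cases, $v_0(n,m)=u_0(m,n)$.*

| case | $d$ | $u_0$ |
|---|---|---|
| (K) | 1 | $\xi n$, with $\xi\ne0,1$ |
| (H) | 1 | $n^3/(m-n)^2$ |
| (D) | 2 | $n^2$ |
| (R) | 2 | $n^4/(m-n)^2$ |
| (X) | 2 | $2n(n-m)$ |
| (Y) | 2 | $\xi n(2m-n)(m-2n)^2/(m-n)^2$ |

*Proof.* Both $\partial_nu_0$ and $\partial_mv_0$ are nonzero.

Suppose first that $\deg v_0>\deg u_0$. Then (5) gives $\partial_mv_0=dN^{d-1}$, so $v_0=N^d-n^d$. For $d=1$ this forces $\deg u_0=e\ge1$, a contradiction. For $d=2$ it gives $\varepsilon_{2n+m}=-1$ and $\varepsilon_\ell=0$ for all other oblique $\ell$, contradicting Lemma 4(a).

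By transposition, $u_0$ and $v_0$ therefore have a common degree $D\ge d$, and
$$\partial_nu_0+\partial_mv_0=\kappa,\qquad \kappa=\begin{cases}dN^{d-1},&D=d,\\0,&D>d.\end{cases}\tag{10}$$
Put $\varphi=\partial_m\log u_0=-\partial_n\log v_0$. Euler's identity for $v_0$ gives
$$m\,\partial_m\log(u_0/v_0)=(m-n)\varphi-D,\quad\text{which equals }-(D+p)\text{ on }m=n.\tag{11}$$
Call an oblique direction $\ell\ne m-n$ *extra* if $\varepsilon_\ell\ne0$.

*Suppose there is no extra direction.* Then $e=e'=D+p$, and (10) reads
$$\xi n^{e-1}(em-Dn)+\eta^{-1}m^{e-1}(Dm-en)=\kappa\,(m-n)^{p+1}.$$
The left side vanishes only if $e=D=1$. Hence $D=d$.

For $e\ge4$ the left side has no term $n^2m^{e-2}$. On the right, that coefficient is $\binom e2$ if $d=1$ and $(e-1)(e-4)$ if $d=2$. So $e\le d+2$. Comparing coefficients excludes $e=d+1$ and gives (K), (H), (X), (D) and (R).

*Suppose $\ell$ is an extra direction.* The two terms in (10) have distinct orders $r\varepsilon_\ell-1$ and $-s\varepsilon_\ell-1$ along $\ell$. So $\kappa\ne0$ and both orders are nonnegative. Thus $r<0$, so $\ell$ does not divide $\kappa$ and the smaller order is $0$. This means $\varepsilon_\ell=-1$ and $\min(|r|,s)=1$. Summing over the extra directions,
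$$e+\sum|r|=e'+\sum s=d+p.\tag{12}$$
Since $\max(|r|,s)\ge2$, we get $p\ge1$.

The leading poles in (10) must cancel, so $u_0/v_0=1$ on $m=n$. By (11), $\omega=u_0-v_0$ has order exactly $1-p$ there. Equation (10) can be rewritten as
$$(\partial_n-\partial_m)\omega+\varphi\,\omega=\kappa.$$
The coefficient of $(m-n)^{-p}$ on the left is a nonzero multiple of $p-2$. Hence $p=2$.

If there are several extra directions, (12) leaves only (Y). If there is just one, transpose so that $|r|=1$; then $e=d+1$. At $n=0$, (10) gives $v_0=m^d$, and we have $\varphi=-1/m$. So $v_0=m^d+nm^{d-1}+O(n^2)$. Now (10) gives $\partial_nu_0=(d-1)n+O(n^2)$. This is incompatible with $e=d+1$ for both values of $d$. ∎

### Step 4. Oblique factors

Exponents in one direction can cancel in $\varepsilon_\ell$, so Lemma 5 does not yet determine the factors.

**Lemma 6.**

(a) *No oblique direction other than $m-n$ carries a factor, except in case (Y). In that case $2m-n$ and $m-2n$ each carry exactly one factor, with exponent $-1$, and there are no others.*

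(b) *In cases (H), (R) and (Y), the direction $m-n$ carries exactly one factor, $\Gamma(m-n+c)^2$. In cases (K) and (D), if this direction carries any factors, one of them has exponent $2$.*

*Proof.* Fix an oblique $\ell$. Use coordinates $(n,\ell)$ and let $n\to\infty$. Let $G(\ell)$ be the leading coefficient of $R$ times the gamma factors in direction $\ell$. The leading coefficients of $u$ and $v$ are
$$f(\ell)=f_0\,G(\ell+r)/G(\ell),\qquad g(\ell)=g_0\,G(\ell)/G(\ell+s),$$
with nonzero constants $f_0,g_0$. The total order of the rational function $\rho=G(\ell+1)/G(\ell)$ on $-c_i+\mathbb Z$ is $e_i$.

Suppose that $\ell$ carries a factor and $\varepsilon_\ell=0$. Then $\rho$ is nonconstant, and $f_0,g_0$ are the values of $u_0/n^d$ and $v_0/n^d$ on $\ell=0$. The coefficient of $n^d$ in (5) gives
$$f(\ell)-f(\ell-r)+g(\ell)-g(\ell-s)=0.$$
For $\ell=n+m$ this says that $f_0\rho+g_0/\rho$ is constant, which is impossible. In general, write $\rho=1+\delta\ell^{-j}+\cdots$ with $\delta\ne0$. The coefficient of $\ell^{-j-1}$ gives $f_0r^2=g_0s^2$, that is,
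$$m^2u_0=n^2v_0\quad\text{on }\ell=0.\tag{13}$$

(a) Outside case (Y), Lemma 4(a) and its transpose exclude all oblique directions with $|r|\ne s$. We have just excluded $n+m$. In case (Y), a direction with $\varepsilon_\ell=0$ can satisfy (13) only if $m^2=n^2$ on it. So only $m-n$, $2m-n$ and $m-2n$ remain. Lemma 4(a) and its transpose show that each of the last two carries a single factor.

(b) Take $\ell=m-n$. In case (K) with $\xi\ne1/2$, (13) excludes all factors. In the remaining cases $u_0/v_0=1$ on $m=n$. Put
$$\Lambda=\frac{\hat h(n+1,m+1)}{\hat h(n,m)}=\frac{u(n,m+1)}{v(n,m)}=\frac{u(n,m)}{v(n+1,m)}.$$
The factors in direction $m-n$ cancel from $\Lambda$. The function $R$ contributes $1+\text{const}/n+O(n^{-2})$, and the other gamma factors contribute linear factors. By (11),
$$\Lambda=1-(d+p)\,y/n+O(n^{-2}),\qquad y=\ell+c,$$
for some constant $c$. Rewrite (5) as
$$v(n,m-1)\big(\Lambda(n,m-1)-1\big)-v(n,m)\big(\Lambda(n-1,m)-1\big)=\theta_{N+1}-\theta_N.$$
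Since $v\sim n^{d+p}g(\ell)$, the leading terms give
$$(y+1)g(\ell)-(y-1)g(\ell-1)=2\kappa_1,$$
where $\kappa_1=0$ if $p=2$ and $\kappa_1=2^{d-2}$ if $p=0$. The rational solutions are $g=\kappa_1+\kappa_2/(y(y+1))$.

For $p=2$ this is the claim. For $p=0$, write $g=\kappa_1(y-y_0)(y+1+y_0)/(y(y+1))$. If $y_0\equiv0$ there is no gamma factor. Otherwise $\Gamma(\ell+c)^2$ occurs. ∎

### Step 5. The next order at infinity

In case (D), up to rational functions, the factors in directions $n$ and $m$ are
$$\frac{\Gamma(n+1)\Gamma(n+a)}{\Gamma(m+1)\Gamma(m+b)}.$$

**Lemma 7.** *Case (X) does not occur. In case (D), $a+b\equiv\gamma$.*

*Proof.* Let $L=rn+sm$ run over complex linear forms up to scalars. Define $\sigma_L$ as the multiplicity of $L$ in the top homogeneous part of $R$, plus $\sum e_i(c_i-\frac12)$ over the factors in direction $L$. Then
$$u(n-\tfrac12,m)=u_0\Big(1+\sum_L\frac{r\sigma_L}L+\cdots\Big),\qquad v(n,m-\tfrac12)=v_0\Big(1-\sum_L\frac{s\sigma_L}L+\cdots\Big).$$
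The differences in (5) are central differences of these functions. So the terms of degree zero give
$$\sum_L\sigma_L\mathcal D_L=\gamma+1,\qquad \mathcal D_L=\partial_n(ru_0/L)-\partial_m(sv_0/L).$$
In both cases $u_0$ and $v_0$ are polynomials. Hence $\sigma_L=0$ whenever $\mathcal D_L$ has a pole along $L$.

In case (D), $\mathcal D_L=(rn-sm)/L$. Thus $\gamma+1=\sigma_n-\sigma_m\equiv a+b$.

In case (X), we have $\mathcal D_n=2$, $\mathcal D_m=-2$, $\mathcal D_{m-n}=0$ and $\mathcal D_{n+m}=4(n-m)/N$. Every other $\mathcal D_L$ has a double pole. Thus $\gamma+1=2(\sigma_n-\sigma_m)$. By (F1), $\sigma_n\equiv\sigma_m\equiv\frac12$. This gives $\gamma\equiv0$, a contradiction. ∎

### Step 6. The shape of $t$

Suppose that $\Gamma(m-n+c)^2$ occurs. Then $c\not\equiv0$ by (F2). Transposition replaces $c$ by $-c$ modulo $\mathbb Z$.

*Case (Y) is impossible.* Let the other oblique factors be $\Gamma(2m-n+c_1)^{-1}$ and $\Gamma(m-2n+c_2)^{-1}$. Let $\chi_1,\chi_2\in\{0,1\}$ record whether they meet the class $-c+\mathbb Z$. By (F1), no factor in direction $m$ meets it.

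Unless $\chi_1=\chi_2=1$, the function $t$ has poles of order $2-\chi_1-\chi_2$ far to the left. This exceeds the maximum $1-\chi_1/3-2\chi_2/3$ given by Lemma 4(b). Hence $c_1\equiv2c$ and $c_2\equiv c$. Transposition sends $(c,c_1,c_2)$ to $(-c,-c_2,-c_1)$, so also $c_2\equiv2c$. Thus $c\equiv0$, a contradiction.

*In the other cases, some factor in direction $m$ has $c_i\equiv c$.* Otherwise $t$ would have double poles in $-c+\mathbb Z$, while Lemma 4(b) allows only simple ones. In case (K) this contradicts (F1). In case (D) it gives $b\equiv c$ and, by transposition, $a\equiv-c$. Then $\gamma\equiv0$ by Lemma 7, a contradiction. So cases (K) and (D) have no oblique factors.

Put $T(x)=\Gamma(x+1)t(x)$. We have shown that $T$ has the following form, with $P$ rational:
$$\begin{aligned}&\text{(K)}\ \ P(x)\,\eta^x, &&\text{(H)}\ \ P(x)\frac{\Gamma(x+c)}{\Gamma(x+b)},\\ &\text{(D)}\ \ \frac{P(x)}{\Gamma(x+b)}, &&\text{(R)}\ \ P(x)\frac{\Gamma(x+c)}{\Gamma(x+b_1)\Gamma(x+b_2)}.\end{aligned}\tag{14}$$
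By Lemma 4(b) and (c), $T$ is entire in cases (K) and (D). In cases (H) and (R) it has at most simple poles, all in $-c+\mathbb Z$. Lowering $c$ by a large integer makes $T/\Gamma(x+c)$ entire. Any poles of $P$ are then cancelled by zeros of the reciprocal gamma functions, and raising the $b$'s by large integers removes them. So **we may take $P$ to be a polynomial**.

*In case (R), $M:=b_1+b_2-c-\gamma-1$ is an integer with $M\ge\deg P$.* Put $\mu=M-\deg P$, and suppose $\mu\notin\mathbb N$. By (14),
$$v(0,m)=m^2+(\gamma+2+\mu)m+O(1).$$
We claim that for every $n\in\mathbb N$, as $m\to\infty$,
$$v(n,m)=m^2+(\gamma+2+\mu)m+O(1),\qquad u(n,m)=(n+1)(n-\mu)+O(1/m).$$
We use induction on $n$. Equation (5) gives the second formula from the first and from the formula for $u(n-1,m)$. Since $n\ne\mu$, equation (4) then gives $v(n+1,m)/v(n,m)=1+O(m^{-2})$. This proves the claim.

Thus $u(n,\cdot)$ has degree $0$ for every $n\in\mathbb N$. But in case (R) it has degree $-2$ for all but finitely many $n$. This contradiction shows that $\mu\in\mathbb N$.

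### Step 7. The weight

In case (K), $\eta=1/(1-\xi)$. Formula (8) and the binomial theorem give $w_k=Q(k)\zeta^k$, with $Q$ a polynomial and $\zeta=1-\eta\ne0,1$. By transposition, $1/w_k$ is also a polynomial times an exponential. So $Q$ is constant, and $w$ is a Krawtchouk weight.

In the other cases choose classical parameters as follows.

- In case (H), take any integer $M\ge\deg P$, and put $B'=b$ and $C=1-c-M$.
- In case (D), put $M=\deg P$ and $A'=b$.
- In case (R), put $A'=b_1$ and $B'=b_2$. Then again $C=1-c-M$.

Let $\Omega(k)$ be $w^{\rm cl}_k$ with each $(X)_k$ replaced by $\Gamma(k+X)$. By raising the $b$'s, and $M$ in case (H), we arrange that the numerator parameters of $\Omega$ have negative real part and the denominator parameters have positive real part.

We claim that there is a polynomial $Q$ of degree at most $M$ such that
$$w_k=Q(\theta_k)\,\Omega(k)\quad\text{for every }k\in\mathbb N\text{ at which }\Omega(k)\text{ is finite.}\tag{15}$$

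For $0\le i\le M$, consider the classical weight with $A$ replaced by $A+i$. By the table in Section 3, its function $T$ has the form (14), with $P$ proportional to
$$(x+c)_{M-i},\qquad (x+b-i)_i,\qquad (x+c)_{M-i}(x+b_1-i)_i$$
in cases (H), (D) and (R) respectively. For generic $b$'s, these polynomials form a basis of the polynomials of degree at most $M$. In case (R) this follows by evaluating at $x=j+1-b_1$ for $0\le j\le M$, which gives a nonsingular triangular matrix when $b_1\not\equiv c$.

The map (8) is linear, and the $i$-th classical weight is proportional to $\Omega\prod_{f<i}\alpha_f$. This proves (15) for generic $b$'s.

For arbitrary $b$'s, perturb them while keeping $P$ and $M$ fixed, adjusting $c$ in case (R). The sequence defined by (14) and (8) varies continuously, since $c\not\equiv0$. For large $k$, $\Omega(k)$ has a finite nonzero limit. So the polynomials $Q$, whose degree is at most $M$, converge. This proves (15).

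The transposed coproduct belongs to the same case. Hence also
$$1/w_k=Q^*(\theta_k)\,\Omega^*(k)$$
wherever $\Omega^*(k)$ is finite. In particular, $\Omega\Omega^*$ agrees with a rational function for large $k$. So its numerator and denominator parameters agree as multisets modulo $\mathbb Z$.

We claim that the numerator parameters of each of $\Omega,\Omega^*$ are congruent to the denominator parameters of the other.

- In case (H), this follows from $A\not\equiv B'$.
- In case (D), it is Lemma 7.
- In case (R), subtract $\gamma/2$ from $A,B,A^*,B^*$. The four resulting classes in $\mathbb C/\mathbb Z$ form a multiset invariant under negation. The first two add up to $-c$ and the last two add up to $c$. Since the total is $0$, the multiset splits into two pairs $\{y,-y\}$. Since $c\not\equiv0$, each pair joins one of $A,B$ with one of $A^*,B^*$.

Given the signs of the real parts, $1/\Omega^*$ is therefore obtained from $\Omega$ by raising $A$ by some $J_1\in\mathbb N$ and lowering $B'$ by some $J_2\in\mathbb N$. In case (D), $J_2=0$. Thus
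$$QQ^*=\frac1{\Omega\Omega^*}=\prod_{f<J_1}\alpha_f\prod_{g<J_2}\beta_g$$
as polynomials in $\theta_k$. Each factor on the right is linear in $\theta_k$. So $Q$ is a constant times $\prod_{f\in\mathcal F}\alpha_f\prod_{g\in\mathcal G}\beta_g$ for some finite sets $\mathcal F,\mathcal G$.

If no numerator parameter of $\Omega$ is an integer, then the parameters are admissible and (15) holds for all $k$. So $w$ is a Krall weight.

Otherwise, no denominator parameter of $\Omega$ is an integer, because
$$A+A'\equiv B+B'\equiv\gamma\not\equiv0,\qquad A-B'\equiv B-A'\equiv C\not\equiv0$$
whenever these parameters occur. Then no numerator parameter of $\Omega^*$ is an integer, so the same argument shows that $1/w$ is a Krall weight. By Remark 3, so is $w$.

The converse implication is Theorem A. ∎
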